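\documentclass{llncs}
\usepackage{amssymb,amsmath}
\usepackage{tikz}
\usepackage{times}

\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\midd}{mid}
\DeclareMathOperator{\high}{high}
\DeclareMathOperator{\OPT}{OPT}
\spnewtheorem{numclaim}{Claim}{\itshape}{\rmfamily}

\begin{document}

\title{Generalized Manhattan Networks in the Plane\\ Are Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the \emph{generalized minimum Manhattan network problem} in
the plane. Given pairs of points, the task is to find a network of
minimum length that contains a shortest rectilinear path for every
pair. Several close relatives of this problem have polynomial-time
approximation schemes, and it has been open whether the problem
itself has one. We show that it does not, unless
$\mathrm{P}=\mathrm{NP}$: it is NP-hard to approximate within any
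constant below $4-2\sqrt2\approx1.17$. The bound rises to $4/3$ given
the factor-two hardness of Vertex Cover, which follows from the
Unique Games Conjecture and has recently been announced
unconditionally. Our reduction also rules out subexponential exact algorithms
under the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

A path of horizontal and vertical segments is called a
\emph{Manhattan path} if its length equals the $L_1$-distance of its
endpoints. Networks that connect given points, the \emph{terminals},
by such paths arise in circuit layout, where the total wire length
should be small and no signal should take a detour. Gudmundsson et
al.~\cite{GLN01} introduced the \emph{minimum Manhattan network
problem}, in which all pairs of terminals have to be connected. It is
NP-hard~\cite{CGS11} and admits a 2-approximation~\cite{CNV08}. In the
\emph{rectilinear Steiner arborescence problem}, every terminal has
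to be connected to a common root. This problem is NP-hard as
well~\cite{SS05}, but it has a polynomial-time approximation scheme
(PTAS)~\cite{LR00} and a subexponential exact algorithm~\cite{FLKPS20}.

Chepoi et al.~\cite{CNV08} proposed a common generalization, the
\emph{generalized minimum Manhattan network problem} (GMMN), in which
the pairs to be connected are part of the input. Das et
al.~\cite{DFKSVW18} gave an $O(\log p)$-approximation for $p$ pairs in
the plane, which is the best published ratio. Funke and
Seybold~\cite{FS14} bounded the ratio in terms of the number of
different scales in the input, and Masumura et al.~\cite{MOY20} solved
instances with a tree-like overlap structure exactly.

Much less is known about lower bounds. In the conclusion of the
preprint version of~\cite{DFKSVW18}, Das et al.\ raised the question
of stronger inapproximability results for GMMN. The only such result
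they could point to is a factor of $1.00002$ in three
dimensions~\cite{MSU09}. To our knowledge, no constant-factor lower
bound has been shown in the plane. The neighboring problems rather
suggest that there is none. Besides the arborescence problem, a PTAS
exists for Euclidean Steiner forest~\cite{BKM15}, where the pairs may
be connected by arbitrary paths. One also exists for stabbing
rectangles by horizontal segments of minimum total
length~\cite{CDFSW18,KSW22}, the subproblem on which the algorithm of
Das et al.\ is built.

Our construction resembles the \emph{backbone} model that Bekos et
al.~\cite{BCFHKNRS13} developed for many-to-one boundary labeling. A
backbone is a horizontal segment that is shared by many points, each
attached to it by a vertical segment. Their algorithms rest on the
fact that a backbone separates an instance into two independent parts.
It has the same effect in a Manhattan network in which vertical
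segments are cheap. Every pair whose bounding box it crosses can be
routed along it, and the other pairs lie entirely above or entirely
below it.

We use \emph{climbing backbones}, which rise by a tiny step at regular
intervals. They still divide the plane into rows whose costs can be
counted independently. However, a terminal slightly above a climbing
backbone can reach it only by paying for a horizontal segment, and a
rising path that has moved on to the next backbone can never return.
Because of this, two backbones suffice to carry the edge constraints
of an arbitrary, non-planar graph.

\subsection{Our Contribution}

We give a reduction from Vertex Cover to GMMN in the plane. Its
gadgets are described in Section~\ref{sec:gadgets} and assembled in
Section~\ref{sec:reduction}. It turns an $\alpha$-approximation for
GMMN into a $(3\alpha-2+\varepsilon)$-approximation for Vertex Cover.
We obtain that GMMN is NP-hard to approximate within any constant
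below $4-2\sqrt2$, so there is no PTAS unless
$\mathrm{P}=\mathrm{NP}$. The factor-two hardness of Vertex Cover
gives the threshold $4/3$ (Section~\ref{sec:approx}). Moreover, the
Exponential Time Hypothesis excludes exact algorithms with running
time $2^{o(p)}$ (Section~\ref{sec:exact}).

All results hold even if every pair runs from lower left to upper
right and the coordinates are polynomially bounded integers. They
separate GMMN from the arborescence problem with respect to both
approximation and exact algorithms. The reduction depends on the
freedom to choose the pairs, so it does not apply to the case where
all pairs have to be connected.

Three further ingredients have precedents. The choice between two
parallel routes resembles the side selector gadget of Bekos et
al.~\cite{BCFHKNRS13}. Stacked rectangles that can share a horizontal
segment occur in the NP-hardness proof for stabbing by Chan et
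al.~\cite{CDFSW18}, which starts from planar graphs. Finally, terminal
pairs that are routed through shared hubs were used by Bateni et
al.~\cite{BCEHKM11} to show that prize-collecting Steiner forest is
APX-hard in series-parallel graphs.

\subsection{Problem Definition}

An instance of GMMN is a set $R$ of $p$ pairs of points in the plane.
A \emph{network} $N$ is a union of finitely many horizontal and
vertical segments. We denote its length by $\|N\|$, where overlapping
parts count once. The network \emph{connects} a pair if it contains a
Manhattan path between its two points, and it is \emph{feasible} if it
connects all pairs of $R$. The minimum length of a feasible network is
denoted by $\OPT(R)$.

A pair $(s,t)$ is \emph{increasing} if $x(s)\le x(t)$ and
$y(s)\le y(t)$. Its Manhattan paths are exactly the rectilinear paths
from $s$ to $t$ along which neither coordinate decreases. All pairs in
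this paper are increasing.

We call a real number $x$ \emph{regular} for $N$ if no segment of $N$
has an endpoint with this x-coordinate. For regular $x$, the set
$N(x)=\{y \mid (x,y)\in N\}$ is finite. Integrating its size gives the
length of the horizontal part of $N$, and thus
\begin{equation}
  \|N\|\ \ge\ \int |N(x)|\,dx. \label{eq:length}
\end{equation}
Suppose that $N$ connects an increasing pair $(s,t)$ and that $x$ is
regular with $x(s)<x<x(t)$. Then the connecting path has a unique
height at $x$, and this height belongs to $N(x)\cap[y(s),y(t)]$.

For a graph $G$, we write $\tau(G)$ for the minimum size of a vertex
cover.

\section{Switches, Links, and Backbones}\label{sec:gadgets}

In this section we describe the gadgets and establish their
properties. They are arranged in $n$ columns and $K$ rows, where $n$
and $K$ are positive integers. Let
\[
  M=(n+1)(3nK+2n).
\]
For $1\le i\le n$, \emph{column} $i$ is the open strip
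$(i-1)M<x<iM$. The \emph{track} of column~$i$ at height $y$ is the
segment from $((i-1)M,y)$ to $(iM,y)$. For every integer $k$, we
distinguish three heights in column $i$:
\begin{align*}
  \low(i,k)  &= 3nk+2i,\\
  \midd(i,k) &= 3nk+3n+1-i,\\
  \high(i,k) &= 3nk+3n+2i-1.
\end{align*}
From left to right, the low and the high tracks rise while the middle
tracks fall; see Fig.~\ref{fig:row}. We need the following
inequalities, which are immediate from the definition.
\begin{align}
  &\low(i,k)<\midd(i,k)<\high(i,k)<\low(i,k+1)
     &&\text{for } 1\le i\le n, \label{eq:order}\\
  &\low(i,k+1)<\high(i+1,k)
     &&\text{for } 1\le i<n, \label{eq:climb}\\
  &\midd(i,k)>\midd(j,k)
     &&\text{for } 1\le i<j\le n. \label{eq:fall}
\end{align}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[x=2.7cm,y=0.3cm]
  \fill[black!7] (0,2) rectangle (1,10);
  \fill[black!7] (1,4) rectangle (2,12);
  \fill[black!7] (2,6) rectangle (3,14);
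  \draw[line width=4.5pt,black!30]
    (0,2)--(1,2)--(1,3)--(2,3)--(2,5)--(3,5)--(3,14);
  \foreach \x in {0,1,2,3} \draw (\x,1)--(\x,15);
  \draw[dashed] (0,9)--(1,9) (1,4)--(2,4) (1,12)--(2,12)
                (2,6)--(3,6) (2,14)--(3,14);
  \draw[very thick] (0,1)--(1,1) (1,3)--(2,3) (2,5)--(3,5)
                    (0,11)--(1,11) (1,13)--(2,13) (2,15)--(3,15)
                    (0,2)--(1,2) (0,10)--(1,10)
                    (1,8)--(2,8) (2,7)--(3,7);
  \fill (0,2) circle (2.2pt);
  \fill (3,14) circle (2.2pt);
  \node[left=2pt]  at (0,2)  {\scriptsize $\low(1,0)$};
  \node[left=2pt]  at (0,9)  {\scriptsize $\midd(1,0)$};
  \node[left=2pt]  at (0,10) {\scriptsize $\high(1,0)$};
  \node[right=2pt] at (3,7)  {\scriptsize $\midd(3,0)$};
  \node[right=2pt] at (3,14) {\scriptsize $\high(3,0)$};
\end{tikzpicture}
\caption{A row of three switches (shaded) between two climbing
backbones, not to scale. The first switch is open and the others are
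closed; unused tracks are dashed. The two dots form the link between
the first and the third switch. Its path (bold gray) uses the lower
backbone.}
\label{fig:row}
\end{figure}

\subsection{Switches.}

For $1\le i\le n$ and $0\le k<K$, the \emph{switch} $(i,k)$ lies in
column $i$ and \emph{row} $k$. It consists of the two pairs
\begin{align*}
  &\bigl(((i-1)M,\low(i,k)),\ (iM,\midd(i,k))\bigr)\quad\text{and}\\
  &\bigl(((i-1)M,\midd(i,k)),\ (iM,\high(i,k))\bigr).
\end{align*}
Its \emph{range} is the interval $I(i,k)=[\low(i,k),\high(i,k)]$.

\begin{lemma}\label{lem:switch}
Let $N$ connect both pairs of the switch $(i,k)$, and let $x$ be a
regular value in column $i$. Then $N(x)\cap I(i,k)$ has at least two
elements or equals $\{\midd(i,k)\}$.
\end{lemma}
\begin{proof}
The set $N(x)$ meets both $[\low(i,k),\midd(i,k)]$ and
$[\midd(i,k),\high(i,k)]$. The only common element of these intervals
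is $\midd(i,k)$.\qed
\end{proof}

We say that the switch is \emph{closed} in $N$ if
$N(x)\cap I(i,k)=\{\midd(i,k)\}$ for some regular $x$ in column $i$.
Otherwise, it is \emph{open}. Thus, a closed switch costs at least one
track and an open switch costs at least two.

\subsection{Links.}

For $i<j$, the \emph{link} between the switches $(i,k)$ and $(j,k)$ is
the single pair
\[
  \bigl(((i-1)M,\low(i,k)),\ (jM,\high(j,k))\bigr).
\]
It is increasing since $\low(i,k)\le\low(j,k)<\high(j,k)$.

\begin{lemma}\label{lem:link}
If $N$ connects the link between two switches, then at least one of
them is open in $N$.
\end{lemma}
\begin{proof}
Assume that $(i,k)$ and $(j,k)$, $i<j$, are both closed, and let
$x_i<x_j$ be regular values in their columns that witness this. Let
$y_i\le y_j$ be the heights of the path of the link at $x_i$ and
$x_j$.

The path starts at height $\low(i,k)$, so $y_i\ge\low(i,k)$. As
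$N(x_i)$ has no element in $[\low(i,k),\midd(i,k))$, it follows that
$y_i\ge\midd(i,k)$. The path ends at height $\high(j,k)$, so
$y_j\le\high(j,k)$. As $N(x_j)$ has no element in
$(\midd(j,k),\high(j,k)]$, it follows that $y_j\le\midd(j,k)$. Now
Eq.~(\ref{eq:fall}) gives $y_j<y_i$, a contradiction.\qed
\end{proof}

\subsection{Climbing Backbones.}

We now show that one open switch also suffices for a link, no matter
how far apart the two switches are. The path of the link runs along a
backbone below or above its row. Between two rows, this backbone is
composed of tracks that the open switches have paid for anyway.

Below the first and above the last row we provide extra tracks. The
\emph{frame tracks} of column $i$ are those at the heights
$\high(i,-1)$ and $\low(i,K)$. The two endpoints of a frame track form
a \emph{frame pair}. The \emph{posts} are the vertical segments at
$x=0,M,\dots,nM$ that extend from height $\high(1,-1)=1$ to height
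$\low(n,K)=3nK+2n$. By the choice of $M$, their total length is less
than $M$.

A set $S$ of switches is \emph{supporting} if it contains at least one
of $(i,k-1)$ and $(i,k)$ for all $1\le i\le n$ and $1\le k<K$. The
network $N_S$ consists of the posts, the frame tracks, the low and the
high track of every switch in $S$, and the middle track of every other
switch. It has $Kn+|S|+2n$ tracks, so
\begin{equation}
  \|N_S\|<M\,(Kn+|S|+2n+1). \label{eq:upper}
\end{equation}

\begin{lemma}\label{lem:backbone}
If $S$ is supporting, then $N_S$ connects all frame pairs, both pairs
of every switch, and every link of which at least one switch is in
$S$.
\end{lemma}
\begin{proof}
Each frame pair is connected by its track. For each pair of a switch,
$N_S$ contains the bottom or the top side of its bounding box. One of
the two adjacent posts completes this side to a Manhattan path.

Let $0\le k\le K$. In every column $i$, the network has a track at a
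height
\[
  h(i,k)\in\{\high(i,k-1),\ \low(i,k)\}.
\]
For $k=0$ and $k=K$ this is a frame track, and otherwise it exists
because $S$ is supporting. Equations~(\ref{eq:order})
and~(\ref{eq:climb}) yield, for $i<n$,
\begin{equation}
  h(i,k)\le\low(i,k)<\high(i+1,k-1)\le h(i+1,k). \label{eq:backbone}
\end{equation}
Hence, the tracks at the heights $h(1,k),\dots,h(n,k)$, joined along
the posts, form a path on which neither coordinate decreases. We call
it \emph{backbone} $k$.

Consider the link between $(i,k)$ and $(j,k)$, where $i<j$. We
distinguish two cases.

\textbf{Case I:} $(i,k)\in S$. We follow the low track of this switch
through column $i$. By Eq.~(\ref{eq:backbone}), we can then move up to
backbone $k$, which we follow through the columns $i+1,\dots,j$. We
arrive at $x=jM$ at height $h(j,k)\le\low(j,k)<\high(j,k)$ and move up
to the endpoint of the link.

\textbf{Case II:} $(j,k)\in S$. We first move up from $\low(i,k)$ to
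$h(i,k+1)\ge\high(i,k)$ and follow backbone $k+1$ through the columns
$i,\dots,j-1$. By Eq.~(\ref{eq:backbone}), we have
$h(j-1,k+1)<\high(j,k)$. So we can move up to the high track of
$(j,k)$, which leads to the endpoint of the link.

In both cases the path moves only up and to the right.\qed
\end{proof}

\section{Length Minimization and Vertex Cover}\label{sec:reduction}

In this section we place a copy of a graph in every row, so that the
open switches of a row correspond to a vertex cover. The set of open
switches should also be supporting. We achieve this by letting any two
vertically consecutive switches represent adjacent vertices. Call a
permutation $\pi$ of the vertices of a graph a \emph{neighbor
permutation} if $\pi(v)$ is adjacent to $v$ for every vertex $v$.

\begin{theorem}\label{thm:reduction}
Let $G$ be a graph with $n\ge1$ vertices and $m$ edges, and let
$K\ge1$. If $K\ge2$, assume that a neighbor permutation of $G$ is
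given. In time polynomial in $n$ and $K$, we can construct a set
$R(G,K)$ of $K(2n+m)+2n$ increasing pairs with integer coordinates in
$[0,nM]$ such that
\[
  K(n+\tau(G))+2n\ \le\ \frac{\OPT(R(G,K))}{M}\ <\ K(n+\tau(G))+2n+1.
\]
Moreover, from any feasible network $N$ we can compute in polynomial
time a vertex cover $C$ of $G$ with $K(n+|C|)+2n\le\|N\|/M$.
\end{theorem}
\begin{proof}
Let $\{1,\dots,n\}$ be the vertex set of $G$. Let $\pi$ be the given
neighbor permutation, or the identity if $K=1$. The switch $(i,k)$
\emph{represents} the vertex $\pi^k(i)$, so each row represents every
vertex exactly once. The instance $R(G,K)$ consists of the $2n$ frame
pairs, the $2nK$ pairs of the switches, and a link between any two
switches in the same row that represent adjacent vertices. There are
$m$ links per row.

\begin{numclaim}\label{clm:upper}
For every vertex cover $C$ of $G$, there is a feasible network of
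length less than $M(K(n+|C|)+2n+1)$.
\end{numclaim}
\begin{proof}
Let $S$ be the set of the $K|C|$ switches that represent vertices of
$C$. For $1\le k<K$, the switches $(i,k-1)$ and $(i,k)$ represent a
vertex $v$ and its neighbor $\pi(v)$. One of these is in $C$, and
hence $S$ is supporting. Every link corresponds to an edge of $G$ and
therefore has a switch in $S$. By Lemma~\ref{lem:backbone} the network
$N_S$ is feasible, and Eq.~(\ref{eq:upper}) bounds its length.\qed
\end{proof}

\begin{numclaim}\label{clm:lower}
Let $N$ be feasible, and let $C_k$ be the set of vertices represented
by the switches of row $k$ that are open in $N$. Then every $C_k$ is a
vertex cover of $G$, and
\[
  \|N\|\ \ge\ M\Bigl(2n+\sum_{k=0}^{K-1}(n+|C_k|)\Bigr).
\]
\end{numclaim}
\begin{proof}
The first statement follows from Lemma~\ref{lem:link}. For the second,
let $x$ be a regular value in column $i$. By Eq.~(\ref{eq:order}), the
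sets
\[
  \{\high(i,-1)\},\quad I(i,0),\ \dots,\ I(i,K-1),\quad \{\low(i,K)\}
\]
are pairwise disjoint. The first and the last one meet $N(x)$, since
the only Manhattan path of a frame pair is its track. By
Lemma~\ref{lem:switch}, each range $I(i,k)$ contains at least one
element of $N(x)$, and at least two if the switch $(i,k)$ is open.
Thus, $|N(x)|\ge 2+K+o_i$, where $o_i$ is the number of open switches
in column $i$. Each column has width $M$, and
$\sum_i o_i=\sum_k|C_k|$. The claim now follows from
Eq.~(\ref{eq:length}).\qed
\end{proof}

The two claims give the bounds on $\OPT(R(G,K))$. The set $N(x)$ does
not change between consecutive non-regular values of $x$. So we can
find the open switches of a given network in polynomial time and
return a smallest of the sets $C_k$.\qed
\end{proof}

\section{Lower Bounds}

We now combine Theorem~\ref{thm:reduction} with known lower bounds for
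Vertex Cover. We use many rows for approximation, which makes the
frame negligible, and a single row for exact algorithms.

\subsection{Approximation Algorithms.}\label{sec:approx}

First, we show that it is no restriction to assume that a neighbor
permutation exists. Recall that a \emph{fractional vertex cover}
assigns non-negative weights to the vertices such that the endpoints
of every edge have total weight at least~$1$.

\begin{lemma}\label{lem:kernel}
Given a graph $G$, we can compute in polynomial time a vertex set $U$,
an induced subgraph $H$, and a neighbor permutation of $H$ with the
following properties. We have $\tau(G)=|U|+\tau(H)$ and
$|V(H)|\le2\tau(H)$, and $U\cup C$ is a vertex cover of $G$ for every
vertex cover $C$ of $H$.
\end{lemma}
\begin{proof}
By the theorem of Nemhauser and Trotter~\cite{NT75}, we can compute in
polynomial time a minimum fractional vertex cover of $G$ with weights
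in $\{0,\frac12,1\}$. Furthermore, some minimum vertex cover contains
all vertices of weight $1$ and no vertex of weight~$0$. Let $U$ be the
set of vertices of weight $1$, and let $H$ be induced by the vertices
of weight $\frac12$. All neighbors of a vertex of weight $0$ are in
$U$. Therefore, $U$ extends every vertex cover of $H$ to one of $G$,
and $\tau(G)=|U|+\tau(H)$. For the same reason, every fractional
vertex cover of $H$ has weight at least $|V(H)|/2$, as otherwise we
could improve the one of $G$. In particular, $|V(H)|\le2\tau(H)$.

For $X\subseteq V(H)$, let $\Gamma(X)$ be the set of vertices of $H$
that have a neighbor in $X$. Start with weight $\frac12$ on every
vertex of $H$, subtract $\frac12$ on $X$, and add $\frac12$ on
$\Gamma(X)$. Whenever one endpoint of an edge is in $X$, the other is
in $\Gamma(X)$, so the result is a fractional vertex cover of $H$. Its
weight is $(|V(H)|-|X|+|\Gamma(X)|)/2$, and hence
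$|\Gamma(X)|\ge|X|$. By Hall's theorem, the vertices of $H$ can be
mapped to pairwise distinct neighbors. This map is a neighbor
permutation, and we can find it by bipartite matching.\qed
\end{proof}

\begin{theorem}\label{thm:transfer}
Let $\alpha\ge1$ and $\varepsilon>0$ be constants. If GMMN in the
plane has a polynomial-time $\alpha$-approximation algorithm, then
Vertex Cover has a polynomial-time
$(3\alpha-2+\varepsilon)$-approximation algorithm.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:kernel}, it suffices to approximate a minimum vertex
cover of a graph $H$ with a known neighbor permutation and with
$n\le2\tau$ vertices, where $\tau=\tau(H)$. We may assume that
$n\ge1$. Fix an integer $K\ge6\alpha/\varepsilon$ and run the
algorithm on $R(H,K)$. From its output, Theorem~\ref{thm:reduction}
produces a vertex cover $C$ with
\[
  K(n+|C|)\ \le\ \alpha\,\bigl(K(n+\tau)+2n+1\bigr).
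\]
Since $2n+1\le3n$ and $n\le2\tau$, we obtain
\[
  |C|\ \le\ \alpha\tau+(\alpha-1)n+\frac{3\alpha n}{K}
     \ \le\ \Bigl(3\alpha-2+\frac{6\alpha}{K}\Bigr)\tau
     \ \le\ (3\alpha-2+\varepsilon)\,\tau ,
\]
as required.\qed
\end{proof}

We use two hardness results for Vertex Cover.

\begin{itemize}
\item[(A)] For every sufficiently small $\varepsilon>0$, it is NP-hard
to distinguish graphs with $n_0$ vertices that have an independent set
of size at least $(1-1/\sqrt2-\varepsilon)n_0$ from those in which
every independent set has size less than $\varepsilon n_0$. This is a
consequence of the 2-to-2 Games Theorem; see Khot, Minzer, and
Safra~\cite{KMS17,KMS23}.
\item[(B)] Vertex Cover is NP-hard to approximate within any constant
below $2$. Khot and Regev~\cite{KR08} proved this under the Unique
Games Conjecture. A recent preprint~\cite{OpenAI26} gives an
unconditional proof for simple unweighted graphs.
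\end{itemize}

The first part of the next theorem relies only on~(A).

\begin{theorem}\label{thm:main}
Unless $\mathrm{P}=\mathrm{NP}$, GMMN in the plane has no
polynomial-time $\alpha$-approximation algorithm for any constant
$\alpha<4-2\sqrt2$. In particular, it has no PTAS. Given~(B), the same
holds for every constant $\alpha<4/3$.
\end{theorem}
\begin{proof}
If $\alpha<4/3$, then $3\alpha-2<2$. So the last statement follows
from Theorem~\ref{thm:transfer}.

Now let $\alpha<4-2\sqrt2=2/(1+1/\sqrt2)$. Choose a small
$\varepsilon>0$ and a large integer $K$ such that
\begin{equation}
  \alpha\,\bigl(1+1/\sqrt2+\varepsilon+3/K\bigr)<2-3\varepsilon.
  \label{eq:choice}
\end{equation}
Let $G$ be a graph with $n_0$ vertices that is of one of the two types
in~(A). We compute a maximal matching of $G$. The unmatched vertices
are independent. If there are at least $\varepsilon n_0$ of them, then
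$G$ is of the first type and we are done. Otherwise, let $H$ be the
subgraph induced by the $n>(1-\varepsilon)n_0$ matched vertices.
Mapping each vertex to its partner is a neighbor permutation of $H$,
so we can construct $R=R(H,K)$.

If $G$ is of the first type, then
$\tau(H)\le\tau(G)\le(1/\sqrt2+\varepsilon)n_0$, and
Theorem~\ref{thm:reduction} gives
\[
  \OPT(R)<MKn_0\,\bigl(1+1/\sqrt2+\varepsilon+3/K\bigr).
\]
If $G$ is of the second type, then $\tau(H)>n-\varepsilon n_0$, and
Theorem~\ref{thm:reduction} gives
\[
  \OPT(R)>MK\,(2n-\varepsilon n_0)>MKn_0\,(2-3\varepsilon).
\]
By Eq.~(\ref{eq:choice}), the length of an $\alpha$-approximate
network tells the two types apart.\qed
\end{proof}

The result carries over to unweighted graphs. In the \emph{pairwise
distance preserver} problem, we look for a subgraph with as few edges
as possible that preserves the distances of given vertex pairs. In the
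\emph{directed Steiner forest} problem with unit costs, we look for as
few arcs as possible that contain a directed path for every given
pair.

\begin{corollary}
The lower bounds of Theorem~\ref{thm:main} hold for pairwise distance
preservers in complete rectangular grid graphs. They also hold for
directed Steiner forest with unit costs in such grids when all edges
are directed up or to the right.
\end{corollary}
\begin{proof}
For constant $K$, the unit grid on $[0,nM]\times[1,3nK+2n]$ has
polynomial size and contains all terminals of $R(G,K)$. In both
problems, the solutions for these pairs are exactly the feasible
networks that are subgraphs of the grid, and their cost is their
length. The network $N_S$ in Claim~\ref{clm:upper} is such a subgraph.
Hence, Theorem~\ref{thm:reduction} and its consequences remain
valid.\qed
\end{proof}

\subsection{Exact Algorithms.}\label{sec:exact}

A shortest rectilinear Steiner arborescence for $p$ terminals can be
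found in $2^{O(\sqrt p\log p)}$ time~\cite{FLKPS20}. We show that no
comparable bound is possible for arbitrary pairs.

\begin{theorem}
Unless the Exponential Time Hypothesis fails, GMMN with $p$ pairs in
the plane cannot be solved in $2^{o(p)}$ time, even if all pairs are
increasing and the coordinates are integers bounded by a polynomial in
$p$.
\end{theorem}
\begin{proof}
Under this hypothesis, $\tau(G)$ cannot be computed in $2^{o(n+m)}$
time for graphs $G$ with $n$ vertices and $m$ edges~\cite{IPZ01}. The
instance $R(G,1)$ is defined for every graph and has $p=4n+m$ pairs.
By Theorem~\ref{thm:reduction}, we have
$\tau(G)=\lfloor\OPT(R(G,1))/M\rfloor-3n$.\qed
\end{proof}

\end{document}
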